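\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Gras}{\mathrm{Gras}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[Coordinatization of associative geometries]{Coordinatization of associative geometries: complements, Grassmannians and regular rings}
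\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in the presence of complements, four identities for the quintary product of Bertram and Kinyon characterize Grassmannian geometries. Every complemented associative geometry embeds into the Grassmannian of a module. Those without a two-element quotient form a category equivalent to that of von Neumann regular rings without a division ring quotient. This carries von Neumann's coordinatization theorem down to order two, where it fails for lattices. Without complements, no system of identities characterizes the subgeometries of Grassmannians.
\end{abstract}

\maketitle

\section*{Introduction}

Which geometries come from rings, and when does the geometry determine the ring? The classical answer is von Neumann's \cite{vN60}: a complemented modular lattice of order at least four is the lattice $\cL(\bA)$ of principal right ideals of a unique regular ring $\bA$. J\'onsson \cite{Jo60} extended this to Arguesian lattices with a large partial frame of order three. In order two the lattice carries too little information. A line with seven points has no coordinate ring, and a line with countably many points has many. Wehrung \cite{We06} showed that coordinatizability of complemented modular lattices is not even a first-order property.

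Order two, however, is where an algebra naturally sits: its geometry is the projective line over it. Bertram and Kinyon \cite{BK10} found a quintary product on Grassmannians which does see the algebra on a line, and they took its properties as axioms of an \emph{associative geometry}. They attached an algebra to each geometry with a transversal triple, and showed that every unital algebra arises. This leaves open whether an abstract geometry comes from a module at all, and whether the correspondence can be made an equivalence of categories. We answer both questions for complemented geometries.

\subsection{The axioms}

Let $\Gras(W)$ be the lattice of submodules of a right module $W$. The product of \cite{BK10} is
\[
\Gamma(x,a,y,b,z)=\left\{\omega\in W \;\middle|\;
\begin{array}{c}
\exists\,\xi\in x,\ \alpha\in a,\ \eta\in y,\ \beta\in b,\ \zeta\in z:\\
\omega=\zeta+\alpha=\alpha+\eta+\beta=\xi+\beta
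\end{array}\right\}.
\]
We abbreviate it by $[x,a,y,b,z]$, and put
\[
L_{xayb}(z)=M_{xabz}(y)=[x,a,y,b,z].
\]

\begin{definition}
A \emph{geometry} is a bounded lattice $\cX$ with a map $\Gamma:\cX^5\to\cX$ satisfying the following identities.
\begin{itemize}
\item[(A1)] For fixed $a,b$, the product $(xyz):=[x,a,y,b,z]$ satisfies
\[
((xyz)uv)=(x(uzy)v)=(xy(zuv)).
\]
\item[(A2)] $[x,a,y,b,z]=[z,b,y,a,x]=[a,x,y,z,b]$.
\item[(A3)] For $(f,g)=(L_{xayb},L_{yaxb})$ and for $(f,g)=(M_{xabz},M_{zabx})$,
\[
f\bigl([u,g(c),v,g(d),w]\bigr)=[f(u),c,f(v),d,f(w)].
\]
\item[(A4)] $[x,a,x,b,z]=(z\lor(x\land a))\land(b\lor x)$.
\end{itemize}
It is \emph{complemented} if its lattice is. \emph{Homomorphisms} preserve $\Gamma$, $0$ and $1$.
\end{definition}

Grassmannians are geometries, by \cite[Theorems 2.3, 2.4, 2.7]{BK10}. Identities (A1)--(A3) are the first three axioms of \cite{BK10}, as far as they concern $\Gamma$. The fourth axiom there lists some diagonal values; in its place we use formula (A4), which is \cite[Theorem 2.4(1)]{BK10}. We assume neither completeness of the lattice nor any action of scalars.

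\subsection{Complemented geometries}

Our first result is that these axioms suffice: \emph{every complemented geometry embeds into the Grassmannian of a semisimple module} (Theorem \ref{repr}). There is no hypothesis on the dimension, and the modular law and Desargues' theorem are consequences. The points are maximal filters, as in Frink's embedding of complemented modular lattices \cite{Fr46}. What has to be shown is that $\Gamma$, on all of $\cX^5$, is determined by points.

The main result is a coordinatization theorem: \emph{the functor $\bA\mapsto\cL(\bA)$ is an equivalence between regular rings without a division ring quotient and complemented geometries without a two-element quotient} (Theorem \ref{main}). Some restriction of this kind is needed, since all division rings have the same two-element geometry. No base point is involved, and the equivalence covers all homomorphisms.

In particular, regular rings are equivalent to complemented geometries with a transversal triple (Corollary \ref{triple}). For unital regular algebras, this is an equivalence of the kind conjectured at the end of Chapter 3 of \cite{BK10}.

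\subsection{Geometries without complements}

The hypothesis on complements cannot be traded for more identities. We construct finite geometries with a transversal triple which satisfy every identity of Grassmannians and embed into none (Theorem \ref{exotic}). Any prescribed number of their elements can nevertheless be represented simultaneously. This local property is modelled on Haiman's lattices \cite{Ha91}. The construction uses parity systems on graphs, an idea of Tseitin \cite{Ts68}, arranged in rows and columns as in Mermin's square \cite{Me90}.

\begin{notation}
Rings are associative and unital, and ring homomorphisms preserve $1$. A ring is \emph{regular} if each $r$ has a quasi-inverse $s$, that is, $rsr=r$. Elements of height $1$, $2$, $3$ of a lattice are \emph{points}, \emph{lines}, \emph{planes}. A \emph{transversal triple} consists of three pairwise complementary elements. Standard facts on modular lattices and projective spaces are taken from \cite{Bi67}, and on regular rings from \cite{Go91}.
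\end{notation}

\section{Consequences of the axioms}

By (A4), $x\lor z=[x,x,x,z,z]$ and $x\land z=[x,z,x,x,z]$. Hence homomorphisms of geometries are lattice homomorphisms.

\subsection{Partial maps}

A \emph{partial map} is obtained by fixing four arguments of $\Gamma$. By (A2) it has the form $L_{xayb}$ or $M_{xabz}$, so it belongs to a pair $(f,g)$ as in (A3). We call $g$ its \emph{adjoint}. The pair $(g,f)$ is again of this form. The next lemma shows that $f$ acts on the lattice as a linear relation does; compare the modular connections of \cite{Gr84}.

\begin{lemma}\label{partial}
The lattice of a geometry is modular, and $\Gamma$ is monotone. If $f$ is a partial map with adjoint $g$, then
\[
fg(d)=(d\lor f(0))\land f(1),\qquad f(u)=f\bigl((u\lor g(0))\land g(1)\bigr),
\]
and $f$ restricts to a lattice isomorphism $[g(0),g(1)]\to[f(0),f(1)]$ with inverse $g$. If both intervals are all of $\cX$, then $f$ is an automorphism of the geometry.
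\end{lemma}

\begin{proof}
Take $v=u\le w$ in (A3) and apply (A4) on both sides:
\begin{equation}\label{key}
f\bigl(w\land(g(d)\lor u)\bigr)=\bigl(f(w)\lor(f(u)\land c)\bigr)\land(d\lor f(u)).
\end{equation}
The left side does not depend on $c$. Comparing $c=0$ with $c=1$ for $d=1$ gives $f(u)\le f(w)$. Thus $\Gamma$ is monotone.

Taking $u=c=0$ and $w=1$ gives the formula for $fg$. By symmetry, $gf(u)=(u\lor g(0))\land g(1)$. The second formula is then $f=fgf$, and $f,g$ are mutually inverse monotone maps between the two intervals. If $g=f\inv$ on $\cX$, then (A3) says that $f$ preserves $\Gamma$.

Finally, $L_{x0xx}$ is the map $z\mapsto z\land x$, and it is its own adjoint. For this map, with $w=1$ and $u\le x$, equation \eqref{key} is the modular law $(d\land x)\lor u=x\land(d\lor u)$.
\end{proof}

\begin{lemma}\label{bounds}
For $f=M_{xabz}$, with adjoint $g=M_{zabx}$,
\begin{align*}
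f(0)&=(x\land a)\lor(b\land z), & f(1)&=(x\lor b)\land(a\lor z),\\
g(0)&=(z\land a)\lor(b\land x), & g(1)&=(z\lor b)\land(a\lor x).
\end{align*}
In particular $b\land z\le[x,a,y,b,z]\le a\lor z$, and each interval $[0,u]$ is a geometry.
\end{lemma}

\begin{proof}
We use the product of (A1). By (A2) and (A4),
\[
(x11)=x\lor b,\quad (11z)=z\lor a,\quad (x00)=x\land a,\quad (00z)=z\land b,\quad (ttt)=t.
\]
Put $X=x\lor b$ and $Z=z\lor a$. Since $(111)=1$, (A1) gives $(x1z)=((x11)1z)=(x1(11z))$, hence $(x1z)=(X1Z)$. By monotonicity this lies below $(X11)=X$ and below $(11Z)=Z$. It lies above $(ttt)=t$ for $t=X\land Z$. This proves the formula for $f(1)$. The argument for $f(0)$ is its order dual, and exchanging $x$ and $z$ gives $g(0)$ and $g(1)$.
\end{proof}

\subsection{Points}

Let $\cF$ be the lattice of nonempty filters of $\cX$, including the improper one, ordered by reverse inclusion. Define $\Gamma(F_1,\dots,F_5)$ as the upward closure of the set of values $\Gamma(x_1,\dots,x_5)$ with $x_i\in F_i$. The lattice operations of $\cF$ are given by the same rule. As filters are directed and all operations are monotone, the rule also computes every term. Hence $\cF$ is a geometry, and it contains $\cX$ as the subgeometry of principal filters. By Zorn's lemma, each nonzero element of $\cF$ lies above a point. If $\cX$ has finite height, then $\cF=\cX$.

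\begin{lemma}\label{points}
Let $\cX$ be complemented, let $x_1,\dots,x_5\in\cX$, and let $p$ be a point of $\cF$ below $\Gamma(x_1,\dots,x_5)$. Then $p\le\Gamma(p_1,\dots,p_5)$ for some $p_i\le x_i$ in $\cF$, each of which is a point or $0$.
\end{lemma}

\begin{proof}
Let $f_i$ be the partial map in the $i$-th argument, $g_i$ its adjoint, and $k_i=g_i(0)$. Then $k_i$ depends monotonically on the other four arguments.

Replace $x_i$ by a complement of $x_i\land k_i$ in the interval $[0,x_i]$ of $\cX$. This does not change $x_i\lor k_i$, so by Lemma \ref{partial} it does not change the value of $\Gamma$. After five such steps we have $x_i\land k_i=0$ for all $i$. This property persists when arguments are replaced by smaller elements of $\cF$.

Now work in $\cF$, one argument at a time. Let $t=g_i(p)$. As $p\le f_i(x_i)\le f_i(1)$, we have $f_i(t)=p\lor f_i(0)$. So $[k_i,t]$ has length at most one. Moreover $t\le g_if_i(x_i)\le x_i\lor k_i$. Therefore $p_i:=x_i\land t$ satisfies $p_i\lor k_i=t$ and $p_i\land k_i=0$. Thus $p_i$ is a point or $0$, and $f_i(p_i)=f_i(t)\ge p$. Replace $x_i$ by $p_i$ and continue.
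\end{proof}

\section{The representation theorem}

\subsection{Reduction to lines}

For points $a,b$ on a line $\ell$, possibly equal, let $U_{ab}$ be the set of points of $\ell$ different from $a$ and $b$. If $x,z\in U_{ab}$, then $M_{xabz}$ is an automorphism of the geometry $[0,\ell]$, by Lemmas \ref{partial} and \ref{bounds}. In particular, $[x,a,y,b,z]$ is a point for $x,y,z\in U_{ab}$. We call these the \emph{torsor values} of $\Gamma$ on $\ell$.

\begin{lemma}\label{unique}
A complemented geometry of finite height is determined by its lattice and its torsor values.
\end{lemma}

\begin{proof}
Every element is a join of points. By Lemma \ref{points} and monotonicity, it suffices to determine $[x,a,y,b,z]$ when each argument is a point or $0$.

Let $f=M_{xabz}$. The two intervals of Lemma \ref{partial} are given by the lattice terms of Lemma \ref{bounds}. If they have length at most one, there is only one isomorphism between them, so the lattice determines $f$.

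Otherwise $f(0)=0$, and $f(1)=x\lor b=a\lor z$ is a line $\ell$. Then $x,a,b,z$ are points of $\ell$ with $x,z\in U_{ab}$, and $f(y)=f(y\land\ell)$. This is $0$ unless $y$ is a point of $\ell$. For $y\in\{a,b\}$ the value is given by (A2) and (A4). In the remaining case it is a torsor value.
\end{proof}

\subsection{Central collineations}

\begin{lemma}\label{central}
In a geometry of finite height, let $B$ be a coatom and $c$ a point. Let $x,y$ be points, different from $c$ and not below $B$, with $c\lor x=c\lor y$. Then $L_{xcyB}$ is an automorphism which maps $y$ to $x$ and fixes every element below $B$ or above $c$.
\end{lemma}

\begin{proof}
Write $f=L_{xcyB}$. We compute $f(0)=M_{xcB0}(y)$ and $f(1)=M_{xcB1}(y)$ by Lemmas \ref{partial} and \ref{bounds}.

For $M_{xcB0}$ the source interval is $[0,B\land(c\lor x)]$. As $y\land B=0$, we get $f(0)=M_{xcB0}(0)=0$. For $M_{xcB1}$ the source interval is $[c,c\lor x]$. As $y\lor c=c\lor x$, we get $f(1)=M_{xcB1}(1)=x\lor B=1$.

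The same holds for the adjoint $L_{ycxB}$, so $f$ is an automorphism. It preserves height, and $B\land z\le f(z)\le c\lor z$; this gives the fixed elements. Finally, $f(y)=[y,B,y,c,x]=x$ by (A2) and (A4).
\end{proof}

\begin{corollary}\label{planes}
If the lattice of a geometry is an irreducible projective plane, then the plane is Desarguesian, and the lattice determines the torsor values.
\end{corollary}

\begin{proof}
Baer's theorem \cite{Ba42} says that a plane is Desarguesian if all possible central collineations exist. These are provided by Lemma \ref{central}.

Let $a,b$ be points of a line $\ell$, and $x,y,z\in U_{ab}$. Choose a line $B$ with $B\land\ell=b$. Then $[x,a,y,b,z]\le L_{xayB}(z)$, and both sides are points. So the torsor value is the image of $z$ under the unique collineation with centre $a$ and axis $B$ that maps $y$ to $x$.
\end{proof}

\subsection{Lines}

The ring in the next proof is the tangent algebra of \cite{BK10}, obtained here without an axiom on affine structures.

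\begin{lemma}\label{lines}
A geometry of height two with at least three points is isomorphic to $\Gras_D(D^2)$ for a division ring $D$.
\end{lemma}

\begin{proof}
By Lemma \ref{central}, for $x,y\in U_{ab}$ the map $L_{xayb}$ is an automorphism fixing $a$ and $b$. So $U_{ab}$ is stable under $(xyz)$. By (A2) and (A4), $(xxz)=z=(zxx)$ on $U_{ab}$. Together with (A1), this makes $U_{ab}$ a torsor: any choice of unit turns it into a group with $(xyz)=xy\inv z$. By (A2), $U_{aa}$ is commutative.

Choose distinct points $o,e,\infty$, and let $D=U_{\infty\infty}$. Put
\[
x+z=[x,\infty,o,\infty,z]\quad(x,z\in D),\qquad xz=[x,\infty,e,o,z]\quad(x,z\ne o),
\]
and let all products with $o$ equal $o$. Left and right multiplications by elements other than $o$ are the automorphisms $L_{x\infty eo}$ and $L_{zoe\infty}$. They fix $o$ and $\infty$, so they are additive. Hence $D$ is a division ring.

Identify $t\in D$ with $(t,1)D$ and $\infty$ with $(1,0)D$, and let $\Gamma'$ be the product of $\Gras_D(D^2)$. From its definition, $\Gamma'$ induces $x-y+z$ on $U_{\infty\infty}$ and $xy\inv z$ on $U_{\infty o}$, just as $\Gamma$ does.

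The translations $L_{t\infty o\infty}$ are automorphisms of $\Gamma$. So is $M_{e\infty oe}$, which inverts the elements of $U_{\infty o}$ and, by (A2) and (A4), exchanges $o$ and $\infty$. These maps are induced by invertible matrices, so they are also automorphisms of $\Gamma'$. They generate a doubly transitive group. Thus $\Gamma$ and $\Gamma'$ have the same torsor values, and Lemma \ref{unique} applies.
\end{proof}

\subsection{The embedding}

\begin{theorem}\label{repr}
Every complemented geometry $\cX$ embeds into the Grassmannian of a semisimple module.
\end{theorem}

\begin{proof}
Let $\cF_0$ be the set of finite joins of points of $\cF$. By modularity it is an ideal, and each of its intervals $[0,u]$ is a complemented geometry of finite height. The points form a projective space, whose finite-dimensional subspaces are the elements of $\cF_0$. This space is a disjoint union of irreducible components.

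Each component is the projective space of a vector space $W_i$ over a division ring $D_i$. For a single point this is trivial. For a line we use the coordinates of Lemma \ref{lines}, and for a plane Corollary \ref{planes}. In higher dimension it is the Veblen--Young theorem. So the lattice $\cF_0$ is identified with the lattice of submodules of finite length of the semisimple module $W=\bigoplus W_i$ over $\prod D_i$.

Let $\Gamma'$ be the product of $\Gras(W)$. We compare its torsor values with those of $\Gamma$.
\begin{itemize}
\item On a line with two points, the only torsor values are $(xxx)=x$.
\item On a line which is a component, they agree by the choice of coordinates.
\item Any other line lies in an irreducible plane, and they agree by Corollary \ref{planes}.
\end{itemize}
By Lemma \ref{unique}, $\Gamma=\Gamma'$ on $\cF_0$.

For $x\in\cX$, let $\iota(x)\subset W$ be the sum of the points of $\cF$ below $x$. An element of $\cF_0$ is contained in $\iota(x)$ if and only if it lies below $x$. By its definition, $\Gamma'(\iota x_1,\dots,\iota x_5)$ is the sum of the submodules $\Gamma'(u_1,\dots,u_5)$ with $u_i\in\cF_0$ and $u_i\le x_i$. This sum is contained in $\iota\Gamma(x_1,\dots,x_5)$ by monotonicity, and contains it by Lemma \ref{points}. So $\iota$ is a homomorphism.

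If $x\not\le y$, a complement of $x\land y$ in $[0,x]$ is nonzero and lies above a point. This point is in $\iota(x)$ but not in $\iota(y)$. Hence $\iota$ is injective.
\end{proof}

\section{Correspondence with regular rings}

\subsection{From rings to geometries}

\begin{lemma}\label{functor}
For a regular ring $\bA$, the principal right ideals form a complemented subgeometry $\cL(\bA)$ of $\Gras_\bA(\bA)$. If $W$ is an $(\bA,\bB)$-bimodule, then $r\bA\mapsto rW$ is a homomorphism $\cL(\bA)\to\Gras_\bB(W)$, which is injective if $\bA$ acts faithfully. In particular, $\cL$ is a functor.
\end{lemma}

\begin{proof}
Let $r_1,\dots,r_5\in\bA$. By the definition of $\Gamma$, there are a matrix $N$ and a row $T$ over $\bA$ such that
\[
\Gamma(r_1W,\dots,r_5W)=T(\ker N)
\]
for every left $\bA$-module $W$. The matrix $N$ has a quasi-inverse $N'$, so its kernel is the image of $1-N'N$ on any module. The entries of $T(1-N'N)$ generate a principal right ideal $r\bA$. Hence the value is $rW$ for every $W$, including $W=\bA$.

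Principal right ideals are generated by idempotents, which gives complements. If the action is faithful and $e,e'$ are idempotents, then $eW\subset e'W$ if and only if $e'e=e$, that is, $e\bA\subset e'\bA$.
\end{proof}

\subsection{From geometries to rings}

Two elements are \emph{perspective} if they have a common complement. Call $u$ \emph{doubled} if it is perspective to some $u'$ with $u\land u'=0$.

\begin{lemma}\label{doubled}
If a complemented modular lattice has no two-element quotient, then $1$ is a finite join of doubled elements.
\end{lemma}

\begin{proof}
Let $J$ be the ideal generated by the doubled elements. If $x$ and $y$ are perspective, then so are complements $x'$ and $y'$ of $x\land y$ in $[0,x]$ and $[0,y]$. As $x'\land y'=0$, the element $y'$ is doubled, and $y\le x\lor y'$. Thus $J$ is closed under perspectivity, and is therefore the class of $0$ of a congruence.

Given $x,y,z$, let $t$ be a complement of $(x\land y)\lor(x\land z)$ in $[0,x\land(y\lor z)]$. Let $t'$ be a complement of $y\land z$ in $[0,y\land(t\lor z)]$. Both $t$ and $t'$ are complements of $z$ in $[0,t\lor z]$, and $t\land t'\le t\land y=0$. So $t\in J$.

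Hence the quotient by $J$ is distributive. Having no two-element quotient, it is trivial.
\end{proof}

\begin{proposition}\label{ring}
Let $\cX$ be a complemented subgeometry of $\Gras_\bB(W)$ without a two-element quotient. Then there is a regular subring $\bA$ of $\End_\bB(W)$ such that $r\bA\mapsto rW$ is an isomorphism $\cL(\bA)\to\cX$.
\end{proposition}

\begin{proof}
\emph{Admissible maps.} For $u,v\in\cX$ with $u\cap v=0$, let $H(u,v)$ be the set of linear maps $\varphi:u\to v$ whose graph $\gr\varphi\subset u\oplus v$ belongs to $\cX$. We call them \emph{admissible}. If $x,y,z\subset u\oplus v$ are viewed as relations from $u$ to $v$, the definition of $\Gamma$ gives
\begin{equation}\label{rel}
[x,u,y,v,z]=z\circ y\inv\circ x .
\end{equation}
We need five facts.

(a) $H(u,v)$ is an additive group, since
\[
[\gr\varphi,v,\gr\psi,v,\gr\chi]=\gr(\varphi-\psi+\chi).
\]

(b) For summands in $\cX$, a map $u\to v\oplus v'$ is admissible if and only if both components are. Likewise, a map $u\oplus u'\to v$ is admissible if and only if both restrictions are. Indeed, the graph of a component is $(\gr\varphi+v')\cap(u+v)$, and that of a restriction is $\gr\varphi\cap(u+v)$. The converses follow from (a) and by adding graphs, respectively.

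(c) If $u,v,w$ are independent, then $H(v,w)H(u,v)\subset H(u,w)$, since
\[
\gr(-\psi\varphi)=(\gr\varphi+\gr\psi)\cap(u+w).
\]

(d) $H(u,v)H(v,u)H(u,v)\subset H(u,v)$, by \eqref{rel}.

(e) Each $\varphi\in H(u,v)$ has a quasi-inverse $\varphi^-\in H(v,u)$. Its kernel $\gr\varphi\cap u$ and its image $(\gr\varphi+u)\cap v$ lie in $\cX$. Choose complements to them in $\cX$, invert $\varphi$ on the first complement, and extend by zero on the second. The result is admissible by (b).

\emph{A decomposition.} By Lemma \ref{doubled}, $W$ is a finite sum of doubled elements. Each of these has an injective admissible map to an element disjoint from it. Passing to relative complements, we get $W=u_1\oplus\dots\oplus u_n$ with injective maps $\psi_i\in H(u_i,u_i')$.

Let $v_i=\bigoplus_{j\ne i}u_j$, and let $\pi_i$ be the projection onto $v_i$ along $u_i$. Then $\varphi_i:=\pi_i\psi_i$ is injective. It belongs to $H(u_i,v_i)$, because
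\[
\gr\varphi_i=[v_i,u_i,u_i',u_i,\gr\psi_i].
\]
By injectivity, $\varphi_i^-\varphi_i$ is the identity of $u_i$.

\emph{The ring.} For $i\ne j$ put $\bA_{ji}=H(u_i,u_j)$. Let $\bA_{ii}$ be the additive group generated by $H(v_i,u_i)H(u_i,v_i)$. Set
\[
\bA=\bigoplus_{i,j}\bA_{ji}\subset\End_\bB(W).
\]
By (b), $H(u_i,v_i)=\bigoplus_{j\neq i}\bA_{ji}$ and $H(v_i,u_i)=\bigoplus_{j\ne i}\bA_{ij}$. We have $\bA_{kj}\bA_{ji}\subset\bA_{ki}$ in all cases:
\begin{itemize}
\item by (c) if $i,j,k$ are distinct;
\item by definition if $k=i\ne j$;
\item by (d), applied to the pair $u_j,v_j$, if $j=i$ or $j=k$.
\end{itemize}
Since $\varphi_i^-\varphi_i\in\bA_{ii}$, the set $\bA$ is a subring containing $1$.

By \cite[Lemma 1.6]{Go91}, $\bA$ is regular if each element of each $\bA_{ji}$ has a quasi-inverse in $\bA_{ij}$. For $i\ne j$ this is (e). For $r\in\bA_{ii}$, the map $\psi=\varphi_ir$ is admissible. Then $\psi\psi^-\psi=\psi$ and the injectivity of $\varphi_i$ give $r(\psi^-\varphi_i)r=r$.

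\emph{Images lie in $\cX$.} Let $r\in\bA$. Its restriction to $u_i$ is $r_{ii}+\rho$, with $r_{ii}\in\bA_{ii}$ and $\rho\in H(u_i,v_i)$. Put $\psi=\varphi_ir_{ii}$. As $\varphi_i$ is injective,
\[
ru_i=\{\xi'+\rho\xi\mid \xi,\xi'\in u_i,\ \varphi_i\xi'=\psi\xi\}.
\]
This is the relation $\rho\circ\psi\inv\circ\varphi_i$, which belongs to $\cX$ by \eqref{rel}. Hence $rW=\sum ru_i\in\cX$.

\emph{Each $x\in\cX$ is an image.} Put $F_k=u_1+\dots+u_k$. Choose in $\cX$ a complement $w_k$ of $x\cap F_{k-1}$ in $x\cap F_k$. Then $w_k$ is the graph of an admissible map $\theta_k$ from $x_k:=(w_k+F_{k-1})\cap u_k$ to $F_{k-1}$.

Let $q_k$ be the projection of $u_k$ onto $x_k$ along a complement in $\cX$. By (b), $\theta_kq_k$ and $\varphi_kq_k$ are admissible. So $\bA$ contains $q_k=\varphi_k^-\varphi_kq_k$. It therefore contains $\sum_k(q_k+\theta_kq_k)$, whose image is $\sum w_k=x$.

Lemma \ref{functor} completes the proof.
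\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{main}
The functor $\cL$ is an equivalence from the category of regular rings without a division ring quotient to the category of complemented geometries without a two-element quotient.
\end{theorem}

\begin{proof}
Ideals $I$ of a regular ring $\bA$ correspond to lattice congruences of $\cL(\bA)$, the quotient lattice being $\cL(\bA/I)$; see \cite[\S4]{We99}. So $\bA$ has a division ring quotient if and only if $\cL(\bA)$ has a two-element quotient. By Theorem \ref{repr} and Proposition \ref{ring}, the functor is essentially surjective.

Let $\bA$ be as in the statement, let $\bB$ be regular, and let $\Phi:\cL(\bA)\to\cL(\bB)$ be a homomorphism. The graph $\cX$ of $\Phi$ is a subgeometry of $\cL(\bA\times\bB)$ isomorphic to $\cL(\bA)$. Apply the construction of Proposition \ref{ring} to $\cX$ and the right module $W=\bA\times\bB$. It yields a subring $\bA'\subset\bA\times\bB$ with
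\begin{equation}\label{graph}
\Phi(r\bA)=s\bB\qquad\text{for all }(r,s)\in\bA'.
\end{equation}
Taking $r=0$ shows that the first projection $\bA'\to\bA$ is injective.

It is also surjective. The decomposition of $W$ gives orthogonal idempotents $e_1,\dots,e_n$ of $\bA$ with sum $1$. Let $r\in e_j\bA e_i$ with $i\ne j$, and put $x=(e_i+r)\bA$. Then $(x,\Phi x)$ is a complement of $u_j$ in $u_i\oplus u_j$. So it is the graph of an element of $\bA'$ with first component $r$.

These elements $r$ generate $\bA$. Indeed, if $\varphi$ and $\varphi^-$ are the first components of $\varphi_i$ and $\varphi_i^-$, then each $t\in e_i\bA e_i$ equals $\varphi^-(\varphi t)$. Here $\varphi^-\in e_i\bA(1-e_i)$ and $\varphi t\in(1-e_i)\bA e_i$.

Thus $\bA'$ is the graph of a ring homomorphism $h:\bA\to\bB$, and $\cL(h)=\Phi$ by \eqref{graph}. For an idempotent $e$, any such $h$ sends $e$ to the projection onto $\Phi(e\bA)$ along $\Phi((1-e)\bA)$. The generators $r=(e_i+r)-e_i$ are differences of idempotents, so $h$ is unique.
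\end{proof}

\begin{corollary}\label{triple}
The category of regular rings is equivalent to the category of complemented geometries with a distinguished transversal triple. The ring $R$ corresponds to the geometry of finitely generated submodules of $R\oplus R$, with the two factors and the diagonal.
\end{corollary}

\begin{proof}
A transversal triple excludes a two-element quotient, so the geometry is $\cL(\bA)$. A triple in $\cL(\bA)$ amounts to a system of $2\times2$ matrix units in $\bA$, that is, to an identification $\bA=M_2(R)$ with $R$ regular. Homomorphisms preserving the triples correspond to ring homomorphisms preserving the matrix units, hence to homomorphisms of $R$. Finally, apply Lemma \ref{functor} to $W=R\oplus R$.
\end{proof}

\begin{remark}
A complemented lattice without a two-element quotient is therefore coordinatizable by a regular ring if and only if it carries an operation satisfying (A1)--(A4). Its coordinate rings, up to isomorphism, correspond to such operations, up to lattice automorphisms.
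\end{remark}

\section{Geometries without complements}

\begin{theorem}\label{exotic}
For every field $\bK$ and every $n$ there is a geometry $\cX$ with a transversal triple and with the following properties.
\begin{enumerate}
\item $\cX$ is a quotient of a subgeometry of a finite-dimensional Grassmannian over $\bK$.
\item Any $n$ elements of $\cX$ lie in a subgeometry that embeds into a Grassmannian over $\bK$.
\item $\cX$ does not embed into the Grassmannian of any module.
\end{enumerate}
\end{theorem}

Thus subgeometries of Grassmannians cannot be characterized by identities, even together with universal sentences in a bounded number of variables. The proof occupies this chapter. We assume $n\ge10$.

\subsection{The space}

Fix an even integer $m>64n$. Consider the square grid on $(\mathbb Z/m)^2$, with edge set $E$, arbitrary orientations and incidence numbers $[u:e]$. Colour its edges with four colours, so that each vertex meets each colour once. For $x\in\bK^E$ put $\partial x(u)=\sum_e[u:e]x_e$, and let $Z=\ker\partial$.

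The sets $E_i$ of edges lying in row $i$ or column $i$ partition $E$. Let $\gamma$ be the indicator function of a fixed vertex. Choose $p^i\in\bK^E$ such that $\partial p^i$ is $\gamma$ minus the indicator function of $(i,i)$. Since $(i,i)$ and $(j,j)$ are joined by a path in $E_i\cup E_j$,
\begin{equation}\label{gauge}
p^j-p^i\text{ agrees with an element of $Z$ outside }E_i\cup E_j .
\end{equation}

A \emph{site} is a pair $s=(e,f)$ of edges. The colours divide the sites into $16$ classes. We order each class linearly and call it a \emph{chain}. A \emph{label} is a pair $r=(u,f)$ or $r=(e,u)$ consisting of a vertex and an edge, in either order. Let
\[
V=V_0\oplus\bigoplus_sV_s,\qquad W=V\otimes\bK^2 .
\]
Here $V_s=\bK^3$ has coordinates $(a_s,t_s,b_s)$. The space $V_0$ has a coordinate $z$ and a coordinate $d_r$ for each label, with corresponding basis vectors $\delta_0$ and $\delta_r$. Operators on $V$, or on its summands, act on $W$.

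Let $\Lambda$ be the span of the spaces $\Hom(V_{s'},V_s)$ with $s<s'$ in a common chain. Call a site $s$ \emph{active} for a subspace $U\subset W$ if $U$ is not invariant under $\End(V_s)$. Call $i$ \emph{good} for $U$ if no active site has an edge in $E_i$.

Let $C_s\subset\bK^2$ be the least subspace such that $V_s\otimes C_s$ contains the projection of $U$ to $V_s\otimes\bK^2$. Let $D_s$ be the largest subspace with $V_s\otimes D_s\subset U$. Then $D_s\subset C_s$, with equality exactly when $s$ is inactive. If $U$ is $\Lambda$-invariant, then $C_{s'}\subset D_s$ for $s<s'$, so each chain has at most two active sites. Hence at most $64$ indices are not good for $U$. In particular, \emph{any $n$ subspaces invariant under $\Lambda$ have a common good index}.

\subsection{The geometry}

For $x,y\in\bK^E$, define operators on $V_{(e,f)}$ by
\[
P(a,t,b)=(a,0,b),\quad X_x(a,t,b)=(0,x_ea,0),\quad Y_y(a,t,b)=(0,0,y_ft).
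\]
On $V_0$ put $P=1$ and $X_x=Y_y=0$. Let $R$ be the unital algebra generated by $P$ and the $X_x$, $Y_y$ with $x,y\in Z$. Put
\[
g_i=(1+X_{p^i})(1+Y_{p^i}),\qquad R_i=g_iRg_i\inv,\qquad P_i=g_iPg_i\inv .
\]

\begin{lemma}\label{charts}
If $i,j$ are good for $U$, and $U$ is $R_i$-invariant, then $U$ is $R_j$-invariant and $\dim P_iU=\dim P_jU$.
\end{lemma}

\begin{proof}
The space $U$ is the direct sum of the $V_s\otimes C_s$ for inactive $s$ and of a subspace supported on $V_0$ and the active sites. The claims are clear for the former summands.

On $V_0$ and the active sites, \eqref{gauge} allows us to write $p^j=p^i+x$ with $x\in Z$. There
\[
g_j=g_i\,h\,(1-Y_{p^i}X_x),\qquad h=(1+X_x)(1+Y_x)\in R^\times ,
\]
and the last factor commutes with $R$. So on this part $R_j=R_i$, and $P_j$ is conjugate to $P_i$ by a unit of $R_i$.
\end{proof}

Let $\cY$ be the set of $\Lambda$-invariant subspaces of $W$ which are $R_i$-invariant for some, hence every, good $i$. An operator that preserves the arguments of $\Gamma$ preserves its value. So the set $\cY_i$ of elements of $\cY$ for which $i$ is good is a subgeometry. Since any five elements lie in a common $\cY_i$, so is $\cY$. Three subspaces $V\otimes\ell$, for distinct lines $\ell\subset\bK^2$, form a transversal triple.

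As $P_i$ is idempotent, $U\mapsto P_iU$ is a homomorphism $\cY_i\to\Gras(P_iW)$. For $U,U'\in\cY_i$, write $U\equiv U'$ if $P_iU=P_iU'$. This is equivalent to
\[
\dim P_i(U+U')=\dim P_i(U\cap U'),
\]
so it does not depend on $i$, by Lemma \ref{charts}. Since any ten elements lie in a common $\cY_i$, the relation $\equiv$ is a congruence. Let $\cX=\cY/{\equiv}$. Properties (1) and (2) hold by construction.

\subsection{The obstruction}

Identify $V$ with $V\otimes(1,0)$. The set $\cY$ contains all subspaces of $V_0$, and the sum $V^\chi$ of the $V_s$ in each chain $\chi$.

Consider equations involving $V_0$ and a set $S$ of sites from distinct chains. Write $\langle\dots\rangle$ for the space of their solutions in $V$ which vanish at all sites above a site of $S$. It is $\Lambda$-invariant, and its active sites lie in $S$.

Put $Q_s=\langle a_s=z\rangle$. For $r=(u,f)$, let $S_r=\{(e,f)\mid e\ni u\}$ and
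\[
U_r=\Bigl\langle a_s=z\ (s\in S_r),\ \ \sum_e[u:e]t_{ef}=\gamma_uz,\ \ \sum_e[u:e]b_{ef}=d_r\Bigr\rangle .
\]
For $r=(e,u)$, let $S_r=\{(e,f)\mid f\ni u\}$ and
\[
U_r=\Bigl\langle a_s=z,\ t_s=t\ (s\in S_r),\ \ \sum_f[u:f]b_{ef}=d_r+\gamma_ut\Bigr\rangle ,
\]
where $t$ denotes the common value of the four $t_s$.

Choose $i$ such that $E_i$ avoids the edges involved; then $\partial p^i(u)=\gamma_u$. Applying $g_i\inv$ amounts to substituting $t_{ef}+p^i_ea_{ef}$ for $t_{ef}$ and $b_{ef}+p^i_ft_{ef}$ for $b_{ef}$. This leaves $Q_s$ unchanged. It changes the equations of $U_r$ only as follows: in the first case $\gamma_uz$ becomes $0$, and in the second $\gamma_ut$ becomes $\gamma_up^i_ez$.

The resulting spaces are invariant under the generators of $R$, so $Q_s,U_r\in\cY$. After applying $P$, the conditions on the $t_s$ disappear, and the last equation merely determines $d_r$. Hence
\begin{equation}\label{defect}
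U_r+\bK\delta_r\equiv\bigcap_{s\in S_r}Q_s .
\end{equation}

For vertices $u,u'$, let $H_{uu'}\in\cY$ be the hyperplane of $V$ given by
\[
\sum_f[u':f]\,d_{(u,f)}-\sum_e[u:e]\,d_{(e,u')}=\gamma_u\gamma_{u'}z .
\]
It contains the intersection of the eight spaces $U_{(u,f)}$, $U_{(e,u')}$ with $f\ni u'$ and $e\ni u$. To see this, evaluate $\sum_{e,f}[u:e][u':f]b_{ef}$ by rows and by columns. Summing the displayed equation over all $u,u'$ gives $0=z$. So the intersection of all $H_{uu'}$ lies in the hyperplane $V'=\{z=0\}$ of $V$.

Suppose now that $U\mapsto\overline U$ is a homomorphism from $\cY$ to a Grassmannian which is constant on $\equiv$-classes. Let $\mu\in\overline{\bK\delta_0}$. We show that $\mu=0$.

For a site $s$ in the chain $\chi$, we have $\bK\delta_0\subset Q_s+V^\chi$. So there is $\mu_s\in\overline{V^\chi}$ with $\mu+\mu_s\in\overline{Q_s}$. As $Q_s$ contains the other chains, $\mu+\sum_{s\in S_r}\mu_s$ lies in $\overline{Q_s}$ for each $s\in S_r$. By \eqref{defect} there is $\nu_r\in\overline{\bK\delta_r}$ with
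\[
\mu+\sum_{s\in S_r}\mu_s+\nu_r\in\overline{U_r}.
\]

Let $\nu$ be the sum of all the $\nu_r$, and fix $u,u'$. The sixteen sites $(e,f)$ with $e\ni u$ and $f\ni u'$ lie in distinct chains. Each $U_r$ contains the chains not meeting $S_r$, and all $\delta_{r'}$ with $r'\ne r$. Therefore $\mu+\nu+\sum\mu_{(e,f)}$, summed over these sixteen sites, lies in all eight $\overline{U_r}$, and hence in $\overline{H_{uu'}}$.

Since $H_{uu'}$ contains every chain, $\mu+\nu\in\overline{H_{uu'}}$. This holds for all $u,u'$, so $\mu+\nu\in\overline{V'}$. As $\nu\in\overline{V'}$, we get $\mu\in\overline{V'}\cap\overline{\bK\delta_0}=0$.

On the other hand $\bK\delta_0\not\equiv0$, because each $P_i$ fixes $\delta_0$. This proves (3) and Theorem \ref{exotic}. \qed

\begin{remark}
The geometry $\cX$ has finite height, and it is finite if $\bK$ is. The proof applies unchanged if the dilations $\Pi_r$ of \cite{BK10} are added to $\Gamma$. For large $n$, property (2) then shows that $\cX$ is an associative geometry over $\bK$ in the original sense.
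\end{remark}

\section{Further topics}

\subsubsection*{(1) The diagonal axiom}
We do not know whether (A4) follows from the shorter list of diagonal values in the axioms of \cite{BK10}, even for complemented geometries.

\subsubsection*{(2) Two-element quotients}
Theorem \ref{repr} covers geometries with two-element quotients, but Theorem \ref{main} does not. At such a quotient the geometry does not prescribe a division ring. When can these division rings be chosen coherently? For distributive lattices, the product $\Gamma$ is studied in \cite{Be20}.

\subsubsection*{(3) Alternative geometries}
Associativity of the torsors $U_{ab}$ enters Lemma \ref{lines}, and structurality forces Desargues' theorem in Corollary \ref{planes}. Is there a weakening of the axioms whose complemented models are built from Grassmannians together with octonion lines and planes?

\begin{thebibliography}{BK10}

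\bibitem[Ba42]{Ba42} R. Baer, \emph{Homogeneity of projective planes}, Amer. J. Math. \textbf{64} (1942), 137--152.

\bibitem[Be20]{Be20} W. Bertram, \emph{Distributive lattices, associative geometries: the arithmetic case}, arXiv:2006.04450.

\bibitem[BK10]{BK10} W. Bertram and M. Kinyon, \emph{Associative geometries. I: Torsors, linear relations and Grassmannians}, J. Lie Theory \textbf{20} (2010), 215--252; arXiv:0903.5441.

\bibitem[Bi67]{Bi67} G. Birkhoff, \emph{Lattice Theory}, 3rd ed., Amer. Math. Soc., 1967.

\bibitem[Fr46]{Fr46} O. Frink, \emph{Complemented modular lattices and projective spaces of infinite dimension}, Trans. Amer. Math. Soc. \textbf{60} (1946), 452--467.

\bibitem[Go91]{Go91} K. R. Goodearl, \emph{Von Neumann Regular Rings}, 2nd ed., Krieger, 1991.

\bibitem[Gr84]{Gr84} M. Grandis, \emph{Transfer functors and projective spaces}, Math. Nachr. \textbf{118} (1984), 147--165.

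\bibitem[Ha91]{Ha91} M. Haiman, \emph{Arguesian lattices which are not type-1}, Algebra Universalis \textbf{28} (1991), 128--137.

\bibitem[Jo60]{Jo60} B. J\'onsson, \emph{Representations of complemented modular lattices}, Trans. Amer. Math. Soc. \textbf{97} (1960), 64--94.

\bibitem[Me90]{Me90} N. D. Mermin, \emph{Simple unified form for the major no-hidden-variables theorems}, Phys. Rev. Lett. \textbf{65} (1990), 3373--3376.

\bibitem[vN60]{vN60} J. von Neumann, \emph{Continuous Geometry}, Princeton Univ. Press, 1960.

\bibitem[Ts68]{Ts68} G. S. Tseitin, \emph{On the complexity of derivation in propositional calculus}, Zap. Nauchn. Sem. LOMI \textbf{8} (1968), 234--259.

\bibitem[We99]{We99} F. Wehrung, \emph{A uniform refinement property for congruence lattices}, Proc. Amer. Math. Soc. \textbf{127} (1999), 363--370.

\bibitem[We06]{We06} F. Wehrung, \emph{Von Neumann coordinatization is not first-order}, J. Math. Log. \textbf{6} (2006), 1--24.

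\end{thebibliography}

\end{document}
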